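\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{step}{Step}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title[A direct proof of scattering for radial Neumann waves]{A direct proof of scattering for radial quintic Neumann waves outside a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wave equation. Exterior domain. Neumann condition. Morawetz estimate. Scattering}
\subjclass[2020]{Primary: 35L71; Secondary: 35L20, 35B40.}

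\begin{document}

\begin{abstract}
We give a short proof of a theorem of Duyckaerts and Lafontaine: outside a ball of $\RR^3$, every radial finite-energy solution of the defocusing quintic wave equation with Neumann boundary condition scatters. We exhibit a Morawetz multiplier that produces no boundary term, and pass from the resulting estimate to scattering by duality and a pointwise inequality. The argument needs no Strichartz estimate, no compactness, and no result on the nonlinear equation in the whole space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B^c$ be the exterior of the unit ball of $\RR^3$, and $r=|x|$. We study the real, radial solutions of the defocusing energy-critical problem
\begin{align}
\label{NLW} \partial_t^2u-\Delta u+u^5&=0\quad\text{in }B^c,\\
\label{NBD} \partial_ru&=0\quad\text{for }r=1,\\
\label{ID} \vec u_{\restriction t=0}&=(u_0,u_1)\in\HHH.
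\end{align}
Here $\vec u=(u,\partial_tu)$, and $\HHH$ is the radial part of $\dot H^1(B^c)\times L^2(B^c)$. Up to a factor $4\pi$, which we drop from all integrals, the conserved energy is
\[
\mathscr E(\vec u)=\int_1^\infty\Big(\frac12(\partial_tu)^2+\frac12(\partial_ru)^2+\frac16u^6\Big)r^2\,dr .
\]
The question is whether $u$ approaches, for large times, a solution of
\begin{equation}
\label{LW}
\partial_t^2v-\Delta v=0\quad\text{in }B^c,\qquad \partial_rv=0\quad\text{for }r=1.
\end{equation}

In the whole space, the solutions of \eqref{NLW} are global by the works of Struwe \cite{Struwe}, Grillakis \cite{Grillakis}, and Shatah and Struwe \cite{ShSt}. They scatter by those of Bahouri and Shatah \cite{BaSh} and Bahouri and G\'erard \cite{BaGe}. With Dirichlet conditions, global existence in domains is due to Burq, Lebeau and Planchon \cite{BLP}. Blair, Smith and Sogge \cite{BSS} obtained scattering outside a star-shaped obstacle, where the boundary term of the Morawetz computation has a favourable sign.

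With Neumann conditions, global existence was proved by Burq and Planchon \cite{BP}, but the usual multipliers leave a boundary term of indefinite sign, even outside a ball. Duyckaerts and Lafontaine avoided multipliers altogether, and proved the following result.

\begin{thm}[{\cite[Theorem 1.1]{DL}}]
\label{thm:main}
For every $(u_0,u_1)\in\HHH$, the solution $u$ of \eqref{NLW}, \eqref{NBD}, \eqref{ID} is global, and there is a solution $u_L$ of \eqref{LW} with data in $\HHH$ such that
\[
\lim_{t\to+\infty}\|\vec u(t)-\vec u_L(t)\|_{\HHH}=0 .
\]
\end{thm}

Their proof follows the compactness/rigidity scheme of Kenig and Merle \cite{KM}. It relies on global Strichartz estimates, on linear and nonlinear profile decompositions for the Neumann flow, on scattering in $\RR^3$, and on the channels of energy method of \cite{DKM}. We know of no other proof. The recent article of Lafontaine and Laurent \cite{LL} again points to the unsigned boundary term as the obstruction in the Neumann case.

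The purpose of this note is to prove Theorem \ref{thm:main} directly, in two steps. The first one, in Section \ref{sec:morawetz}, rests on the observation that the boundary term can be removed. If the Morawetz weight $|x|$ is replaced by $|x|-\log|x|$, this term vanishes identically, and all the interior terms still have the right sign. This gives
\begin{equation}
\label{morawetz}
\int_{\RR}\int_1^\infty u^6\,r\,dr\,dt\le 18E,\qquad E:=\mathscr E(u_0,u_1).
\end{equation}
In the second step, in Section \ref{sec:scattering}, we test the Duhamel formula against a linear solution $v$. As $r\partial_tv$ is the sum of two travelling waves with $L^2$ profiles, an elementary inequality along the lines $t\pm r=\text{const}$ yields
\begin{equation}
\label{rate}
\|\vec u(t)-\vec u_L(t)\|_{\HHH}\le 9E\Big(\int_t^{\infty}\int_1^\infty u^6\,r\,dr\,ds\Big)^{1/2},
\end{equation}
and the right-hand side tends to zero by \eqref{morawetz}. The only outside results we use are Stone's theorem and the standard local theory of evolution equations with a Lipschitz nonlinearity, both recalled in Section \ref{sec:prelim}.

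Several ideas in the proof are borrowed. The multiplier method is due to Morawetz \cite{Morawetz}. Radial multipliers that vanish on a sphere are familiar on the Schwarzschild manifold, where that sphere is the trapped set, see Blue and Soffer \cite{BlSo}. Here the boundary plays the same role. Combining a Morawetz estimate with the radial decay of Strauss \cite{Strauss} is classical in $\RR^3$, see \cite{GSV,Tao}, where Strichartz estimates are then used to conclude. Shen \cite{Shen} studies radial defocusing waves in $\RR^3$ by combining Morawetz estimates with integration along characteristics, which is close in spirit to our second step. Finally, the Hardy inequality, the pointwise bound as a route to global existence, and the reduction of \eqref{LW} to one dimension all appear in \cite[Section 2]{DL}, and we reprove what we need of them. Our contribution is the choice of the multiplier for the Neumann problem, and the short passage from \eqref{morawetz} to \eqref{rate}.

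\subsection*{Notations}
\begin{itemize}
\item Radial functions are seen as functions of $r\geq1$, so that $\Delta=\partial_r^2+\frac2r\partial_r$. Partial derivatives are also written as subscripts.
\item $L^q$ stands for $L^q((1,\infty),r^2dr)$, whereas $L^2(\RR)$ carries the Lebesgue measure.
\item $\dot H^1$ is the space of $f\in L^6$ with $f'\in L^2$, and $\|f\|_{\dot H^1}=\|f'\|_{L^2}$.
\item $\HHH=\dot H^1\times L^2$, with scalar product $\langle\cdot,\cdot\rangle$.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

\subsection{The functional setting}

\begin{lem}
Every $f\in\dot H^1$ satisfies
\begin{gather}
\label{pointwise}
|f(r)|\le r^{-1/2}\|f\|_{\dot H^1},\qquad r\ge1,\\
\label{hardy}
\int_1^\infty f^2\,dr\le4\|f\|_{\dot H^1}^2,\qquad
\int_1^\infty\big((rf)'\big)^2\,dr\le\|f\|_{\dot H^1}^2 .
\end{gather}
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\int_r^\infty|f'|\,d\rho\le r^{-1/2}\Big(\int_r^\infty (f')^2\rho^2\,d\rho\Big)^{1/2}.
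\]
Thus $f$ has a limit at infinity, which is $0$ since $f\in L^6$. This gives \eqref{pointwise}, and also $rf(r)^2\to0$ as $r\to\infty$. To get \eqref{hardy}, integrate over $(1,\infty)$ the identity
\[
(rf'+\alpha f)^2+\alpha(1-\alpha)f^2=r^2(f')^2+\alpha(rf^2)'
\]
with $\alpha=\frac12$ and with $\alpha=1$. The last term contributes $-\alpha f(1)^2\le0$.
\end{proof}

In particular $\|f\|_{L^6}^6=\int_1^\infty(rf^2)^2f^2\,dr\le4\|f\|_{\dot H^1}^6$.

\subsection{The linear flow}
Let $A(f,g)=(g,\Delta f)$, with domain
\[
D=\big\{(f,g)\in\HHH:\ (g,\Delta f)\in\HHH,\ f'(1)=0\big\}.
\]
This operator is skew-adjoint on $\HHH$: it is skew-symmetric by Green's formula, and $1\pm A$ are onto by the Lax--Milgram lemma in $\dot H^1\cap L^2$. Hence $D$ is dense and, by Stone's theorem, $A$ generates a unitary group $\vec S_N(t)$, which is the flow of \eqref{LW}. We need only one more property of it.

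\begin{lem}
\label{lem:linear}
Let $\vec v(t)=\vec S_N(t)\vec v_0$, where $\vec v_0\in D$ and $\|\vec v_0\|_{\HHH}=1$. There exist $\varphi_+,\varphi_-\in L^2(\RR)$ such that
\[
rv_t(t,r)=\varphi_+(t+r)+\varphi_-(t-r),\qquad \|\varphi_\pm\|_{L^2(\RR)}^2\le\frac12 .
\]
\end{lem}

\begin{proof}
The function $\zeta=rv$ is $C^1$ and solves $\zeta_{tt}=\zeta_{rr}$ in the sense of distributions in the half-plane $\{r>1\}$. So $\frac12(\zeta_t\pm\zeta_r)$ is annihilated by $\partial_t\mp\partial_r$, and is a function $\varphi_\pm(t\pm r)$. The sum of these two functions is $rv_t$. For every $t$, by \eqref{hardy},
\[
\int_1^\infty\varphi_\pm(t\pm r)^2\,dr\le\frac12\int_1^\infty(\zeta_t^2+\zeta_r^2)\,dr\le\frac12\|\vec v(t)\|_{\HHH}^2=\frac12 .
\]
It remains to let $t\to\mp\infty$.
\end{proof}

\subsection{The Cauchy theory}
By \eqref{pointwise}, if $f$ and $g$ have norm at most $R$ in $\dot H^1$, then
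\[
|f^5-g^5|\le5R^4\,r^{-5/2}\,\|f-g\|_{\dot H^1}.
\]
As $r^{-5/2}\in L^2$, the map $F(f,g)=(0,-f^5)$ sends $\HHH$ to itself and is Lipschitz on bounded sets.

\begin{defn}
A \emph{solution} of \eqref{NLW}, \eqref{NBD}, \eqref{ID} on an interval $I\ni0$ is a function $\vec u\in C(I,\HHH)$ such that
\begin{equation}
\label{duhamel}
\vec u(t)=\vec S_N(t)(u_0,u_1)+\int_0^t\vec S_N(t-s)F(\vec u(s))\,ds,\qquad t\in I.
\end{equation}
It is called \emph{regular} if $(u_0,u_1)\in D$.
\end{defn}

The following facts hold for any skew-adjoint operator $A$ on a Hilbert space and any $F$ that is Lipschitz on bounded sets (Segal \cite{Segal}; see \cite[Section 4.3]{CH}).
\begin{enumerate}
\item[(i)] Equation \eqref{duhamel} has a unique maximal solution. Its norm tends to infinity at any finite endpoint of its interval of existence $I$.
\item[(ii)] If a sequence of data converges to $(u_0,u_1)$ and $J\subset I$ is a compact interval, the corresponding solutions are eventually defined on $J$, and converge to $\vec u$ in $C(J,\HHH)$.
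\item[(iii)] A regular solution belongs to $C(I,D)\cap C^1(I,\HHH)$ and satisfies $\partial_t\vec u=A\vec u+F(\vec u)$.
\end{enumerate}

\begin{prop}
\label{prop:global}
Every maximal solution is global and has constant energy $E$. Moreover,
\begin{equation}
\label{decay}
|u(t,r)|\le\sqrt{2E}\;r^{-1/2},\qquad t\in\RR,\ r\ge1 .
\end{equation}
\end{prop}

\begin{proof}
For a regular solution, $u\in C^1(I,L^6)$ and, since $A$ is skew-symmetric,
\[
\frac{d}{dt}\,\frac12\|\vec u\|_{\HHH}^2=\langle F(\vec u),\vec u\rangle=-\int_1^\infty u^5u_t\,r^2dr=-\frac d{dt}\,\frac16\|u\|_{L^6}^6 .
\]
By (ii) and the density of $D$, all solutions conserve the energy. Thus $\|\vec u(t)\|_{\HHH}^2\le2E$, and we conclude by (i) and \eqref{pointwise}.
\end{proof}

\section{A Morawetz estimate without boundary term}
\label{sec:morawetz}

\begin{prop}
\label{prop:morawetz}
Every solution of \eqref{NLW}, \eqref{NBD}, \eqref{ID} satisfies \eqref{morawetz}.
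\end{prop}

\begin{proof}
By (ii), \eqref{pointwise} and Fatou's lemma, we may assume that $u$ is regular. Let
\[
a(r)=r^2-r,\qquad Xf=af'+\frac{a'}2f,\qquad M(t)=\int_1^\infty u_t\,Xu\,dr .
\]

\begin{step}
Since $|Xf|\le r^2|f'|+r|f|$, the Cauchy--Schwarz inequality and \eqref{hardy} give
\begin{equation}
\label{bilinear}
\int_1^\infty|g\,Xf|\,dr\le3\|g\|_{L^2}\|f\|_{\dot H^1},\qquad (f,g)\in\HHH .
\end{equation}
Therefore $|M(t)|\le3E$. As $\vec u\in C^1(\RR,\HHH)$, it also follows that $M$ is $C^1$, with
\[
M'(t)=\int_1^\infty(u_tXu_t+u_{tt}Xu)\,dr .
\]
\end{step}

\begin{step}
Fix $t$. By (iii), the functions $u$, $u_t$ and $u_r$ are locally absolutely continuous in $r\in[1,\infty)$, and $u_{tt}=\Delta u-u^5$. The product rule gives, almost everywhere,
\begin{align*}
u_t\,Xu_t&=\partial_r\Big(\frac a2u_t^2\Big),\\
-u^5\,Xu&=-\partial_r\Big(\frac a6u^6\Big)-\frac{a'}3u^6,\\
\Delta u\,Xu&=\partial_r\Big(\frac a2u_r^2+\frac{a'}2uu_r+\frac b2u^2\Big)-\Big(a'-\frac{2a}r\Big)u_r^2-\frac{b'}2u^2,
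\end{align*}
where $b=\frac{a'}r-\frac{a''}2$. For our choice of $a$,
\[
a'=2r-1,\qquad a'-\frac{2a}r=1,\qquad b=1-\frac1r,\qquad b'=\frac1{r^2}.
\]
Adding the three identities, we find
\begin{equation}
\label{identity}
u_tXu_t+u_{tt}Xu=\partial_rQ-u_r^2-\frac{u^2}{2r^2}-\frac{2r-1}3u^6,
\end{equation}
where
\[
Q=\frac a2\Big(u_t^2+u_r^2-\frac{u^6}3\Big)+\frac{a'}2uu_r+\frac b2u^2 .
\]
\end{step}

\begin{step}
At $r=1$ we have $a=b=0$ and $u_r=0$, so that $Q(t,1)=0$. Next, $Q(t,\cdot)$ is integrable for $dr$ on $(1,\infty)$, by the finiteness of the energy and \eqref{hardy}. So is $\partial_rQ(t,\cdot)$, by \eqref{identity} and \eqref{bilinear}. Hence $Q(t,r)\to0$ as $r\to\infty$, and integrating \eqref{identity} gives
\[
-M'(t)=\int_1^\infty\Big(u_r^2+\frac{u^2}{2r^2}+\frac{2r-1}3u^6\Big)dr\ \ge\ \frac13\int_1^\infty u^6\,r\,dr .
\]
We integrate in time and use $|M|\le3E$ to obtain \eqref{morawetz}.\qedhere
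\end{step}
\end{proof}

\begin{remark}
The classical Morawetz multiplier corresponds to $a=r^2$. It gives $Q(t,1)=\frac12(u_t^2+u^2-\frac13u^6)$, which has no sign. Ours is $r^{-2}Xu=\nabla\chi\cdot\nabla u+\frac12(\Delta\chi)u$, with $\chi=|x|-\log|x|$. This weight is convex in $B^c$ and satisfies $\Delta^2\chi=-2|x|^{-4}<0$, while both $\partial_r\chi$ and $\partial_r\Delta\chi$ vanish on the unit sphere.
\end{remark}

\section{Scattering}
\label{sec:scattering}

\subsection{An inequality along characteristics}
The next lemma does not involve the equation. It is an inequality of Carlson type, and is proved in the usual way, by splitting according to the size of the function.

\begin{lem}
\label{lem:char}
Let $I$ be an interval, $K>0$, and $u$ a measurable function on $I\times(1,\infty)$ such that $|u|\le Kr^{-1/2}$. For all $\varphi\in L^2(\RR)$, all $\eps>0$ and either sign,
\[
\int_I\int_1^\infty|u|^5\,|\varphi(t\pm r)|\,r\,dr\,dt\le\frac1\eps\int_I\int_1^\infty u^6\,r\,dr\,dt+\frac52\,\eps K^4\|\varphi\|_{L^2(\RR)}^2 .
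\]
\end{lem}

\begin{proof}
At each point, either $\eps|\varphi|\le|u|$, or $|u|\le\min(\eps|\varphi|,Kr^{-1/2})$. Hence
\begin{equation}
\label{split}
|u|^5|\varphi|\le\frac1\eps u^6+|\varphi|\,\min\big(\eps|\varphi|,Kr^{-1/2}\big)^5,
\end{equation}
where $\varphi$ is evaluated at $s=t\pm r$. For $\lambda>0$, cutting the integral at $r=K^2/\lambda^2$, we have
\[
\int_0^\infty\min\big(\lambda,Kr^{-1/2}\big)^5\,r\,dr=\frac12K^4\lambda+2K^4\lambda=\frac52K^4\lambda .
\]
We integrate \eqref{split} against $r\,dr\,dt$. In the last term we use the variables $(s,r)$, enlarge the domain to $\RR\times(0,\infty)$, and apply the above formula with $\lambda=\eps|\varphi(s)|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The solution is global by Proposition \ref{prop:global}, and we may assume $E>0$. For $t_1<t_2$, set
\[
\vec w(t)=\vec S_N(-t)\vec u(t),\qquad m(t_1,t_2)=\int_{t_1}^{t_2}\int_1^\infty u^6\,r\,dr\,dt .
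\]
Let $\vec v_0\in D$ have norm $1$ in $\HHH$, and let $v$, $\varphi_\pm$ be as in Lemma \ref{lem:linear}. By \eqref{duhamel} and the unitarity of $\vec S_N$,
\begin{align*}
\big\langle\vec w(t_2)-\vec w(t_1),\vec v_0\big\rangle
&=\int_{t_1}^{t_2}\big\langle F(\vec u(t)),\vec v(t)\big\rangle\,dt\\
&=-\int_{t_1}^{t_2}\int_1^\infty u^5\big(\varphi_+(t+r)+\varphi_-(t-r)\big)\,r\,dr\,dt .
\end{align*}
By \eqref{decay}, Lemma \ref{lem:char} applies with $K^2=2E$. It gives, for every $\eps>0$,
\[
\big|\big\langle\vec w(t_2)-\vec w(t_1),\vec v_0\big\rangle\big|\le\frac2\eps\,m(t_1,t_2)+10\,\eps E^2 .
\]
We take the infimum over $\eps$, then the supremum over $\vec v_0$. Since $D$ is dense and $2\sqrt{20}<9$, we get
\begin{equation}
\label{cauchy}
\|\vec w(t_2)-\vec w(t_1)\|_{\HHH}\le9E\,m(t_1,t_2)^{1/2}.
\end{equation}
By Proposition \ref{prop:morawetz}, the right-hand side tends to $0$ as $t_1,t_2\to+\infty$. Thus $\vec w(t)$ has a limit $\vec w_+$ in $\HHH$. The solution $\vec u_L(t)=\vec S_N(t)\vec w_+$ of \eqref{LW} satisfies
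\[
\|\vec u(t)-\vec u_L(t)\|_{\HHH}=\|\vec w(t)-\vec w_+\|_{\HHH}\underset{t\to+\infty}{\longrightarrow}0 .
\]
This proves the theorem. Letting $t_2\to+\infty$ in \eqref{cauchy} gives \eqref{rate}, and the same inequality shows that $u$ also scatters as $t\to-\infty$.\qed

\subsection{Comments on the assumptions}
Theorem \ref{thm:main} remains true, with the same proof, when $u^5$ is replaced by $|u|^{p-1}u$ for any $p\ge5$. Three changes are needed.
\begin{itemize}
\item In Section \ref{sec:prelim}, the Lipschitz bound holds with $pR^{p-1}r^{-p/2}$ in place of $5R^4r^{-5/2}$, and the potential energy is $\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}$.
\item In Section \ref{sec:morawetz}, the terms $\frac a6u^6$ and $\frac{a'}3u^6$ become $\frac a{p+1}|u|^{p+1}$ and $(\frac12-\frac1{p+1})a'|u|^{p+1}$.
\item In \eqref{split}, the powers $|u|^5$ and $u^6$ become $|u|^p$ and $|u|^{p+1}$, and the last term is multiplied by $K^{p-5}$, because $|u|\le K$.
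\end{itemize}

On the other hand, radial symmetry is essential in \eqref{pointwise} and Lemma \ref{lem:linear}, and the defocusing sign is essential in Proposition \ref{prop:morawetz}. In particular, we do not recover the separate results of \cite{DL} on the focusing equation.

\end{document}
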